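\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\buy}{\mathsf{b}}
\newcommand{\sell}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\size}[1]{\lVert #1\rVert}

\allowdisplaybreaks

\title{\bf Optimal Weighted Envy Guarantees under Pareto Optimality\\ for Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how little weighted envy can be guaranteed together with Pareto optimality (PO) when indivisible goods are divided among agents with submodular valuations.
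Montanari, Schmidt-Kraepelin, Suksompong, and Teh showed that the marginal envy notion WMEF$(x,1-x)$ can always be satisfied, and that maximum weighted Nash welfare provides PO along with a weaker notion.
We strengthen the second result to an optimal one: a PO allocation satisfying WMEF$(x,y)$ is guaranteed to exist if and only if $x=1$ and $y\ge 1/2$.
In particular, PO cannot be added to the first result for any $x$.
More generally, we find the best possible envy bound for every ratio between two agents' weights.
The lower bounds come from an embedding theorem: two agents and some goods can be added to an instance so that PO, together with even a very weak envy requirement, forces the original agents to maximize their weighted Nash welfare.
\end{abstract}

\section{Introduction}

Two basic demands on a division of indivisible goods are that it leave little envy and that it be \emph{Pareto-optimal (PO)}.
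When the agents have equal entitlements, a single rule meets both.
\citet{CKM19} proved that maximizing the product of the utilities yields PO and \emph{envy-freeness up to one good (EF1)} for additive valuations.
For submodular valuations, they proved that it yields PO and \emph{marginal EF1}, in which an agent judges another bundle by what it would add to her own.
The passage to marginal values cannot be avoided, since EF1 and PO were recently shown to be incompatible for submodular valuations \citep{MS26,CN26}.

Unequal entitlements are modeled by weights.
For additive valuations, \citet{CISZ21} showed that a weighted version of EF1 is compatible with PO.
\citet{CSS22} placed this version in a family WEF$(x,y)$, in which an envious agent may discount a fraction $x$ of one good in the other bundle and credit herself with a fraction $y$ of that good.
\citet{MSST25} introduced the marginal counterpart WMEF$(x,y)$ and proved two theorems for general submodular valuations.
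\begin{enumerate}[(A)]
\item For each $x\in[0,1]$, a picking sequence produces a complete WMEF$(x,1-x)$ allocation.
\item Every \emph{maximum weighted Nash welfare (MWNW)} allocation is PO and satisfies a weaker notion, WWMEF1, which asks that each ordered pair of agents satisfy WMEF$(1,0)$ or WMEF$(0,1)$.
\end{enumerate}
The first theorem offers no efficiency, and within the family WMEF$(x,y)$ the second gives only WMEF$(1,1)$.
The natural common strengthening is that WMEF$(x,1-x)$ and PO can be achieved together.
For $x=1$, this is true if the weights are equal or the valuations are additive, by the results above.
Here the requirement is that whenever $A_j\ne\emptyset$, some $g\in A_j$ satisfies
\[
\frac{v_i(A_i)}{w_i}\ge\frac{v_i(A_i\cup A_j\setminus\{g\})-v_i(A_i)}{w_j},
\]
where $A_i$, $v_i$, and $w_i$ are the bundle, valuation, and weight of agent $i$.
Our first observation is that the strengthening fails once both restrictions are dropped.

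\begin{example}
\label{ex:two}
Take two agents with weights $1$ and $61$.
The set $G$ consists of two red, three blue, and thirty green goods.
Agent~$1$ is additive, with value $1$ for each red or blue good and $2$ for each green good.
For a set $S$ with $r$ red, $b$ blue, and $z$ green goods, let
\[
C(S)=13z+4b+4rb+7\tbinom r2 .
\]
Then $C$ is monotone and supermodular with $C(G)=433$, so $v_2(S):=433-C(G\setminus S)$ is monotone and submodular.
Note that $C(S)\ge7$ whenever $v_1(S)\ge2$.

A PO allocation assigns every good.
If $v_1(A_1)\le1$, then $v_1(A_2\setminus\{g\})\ge62$ for all $g\in A_2$, so WMEF$(1,0)$ fails for agent~$1$.
Otherwise, we claim that $C(A_1)-C(\{g\})\ge7$ for all $g\in A_1$.
If $v_1(A_1)$ is $2$ or $3$, then by PO the bundle $A_1$ minimizes $C$ among bundles of that value.
It therefore consists of the two red goods or of the three blue goods, and the claim holds.
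If $v_1(A_1)\ge4$, then $C(A_1)-C(\{g\})\ge C(A_1\setminus\{g\})\ge7$.
Thus $v_2(G\setminus\{g\})-v_2(A_2)\ge7$ for all $g\in A_1$, while $v_2(A_2)\le426<61\cdot7$.
Hence WMEF$(1,0)$ fails for agent~$2$.
\end{example}

The example leaves open the other values of $x$, as well as everything between (A) and (B).
This paper settles both.

\subsection{Our Contributions}

Our main result (Corollary~\ref{cor:xy}) is the following characterization.
\begin{quote}
\emph{For $x,y\in[0,1]$, every instance with submodular valuations has a PO allocation satisfying WMEF$(x,y)$ if and only if $x=1$ and $y\ge1/2$.}
\end{quote}

In Section~\ref{sec:nash}, we prove the positive direction.
An MWNW allocation satisfies WMEF$(1,0)$ from heavier to lighter agents and WMEF$(1/2,1/2)$ from lighter to heavier agents.
This is strictly stronger than (B), and it implies WMEF$(1,1/2)$.
To our knowledge, it is new even for additive valuations.
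The proof uses the single-good transfers of \citet{CKM19}, \citet{CISZ21}, and \citet{MSST25}, but retains their full strength in the form of a nonlinear envy condition.

In Section~\ref{sec:forcing}, we prove the embedding theorem on which our lower bounds rest.
Any instance in which all agents can receive positive utility can be extended by two agents so that every PO allocation with envy at most a prescribed constant number of goods gives the original agents an MWNW allocation.
The closest earlier results characterize Nash welfare among \emph{welfarist} rules in the unweighted additive setting, by means of EF1 \citep{Suk23,YS23} or of envy-freeness up to $k$ goods \citep{CST26}.
Our theorem assumes nothing about how the allocation is chosen, but it does use unequal weights and one non-additive valuation.
The idea that non-convexity can put envy-freeness in conflict with efficiency goes back to \citet{Var74}.

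In Section~\ref{sec:optimal}, we deduce that the guarantees of Section~\ref{sec:nash} cannot be improved by any rule that is PO.
Apart from boundary cases, our nonlinear condition is the strongest pairwise envy notion compatible with PO.
Moreover, the linear envy bound that it implies is optimal for each weight ratio separately.
The counterexamples have four agents, three of whom are additive.
Unlike those of \citet{MS26} and \citet{CN26}, they concern marginal envy, for which there is no conflict with PO under equal weights.

\section{Preliminaries}
\label{sec:prelims}

We adopt the model of \citet{MSST25}; their theorems (A) and (B) are Theorems~3.1 and~4.3 in the arXiv version.
An \emph{instance} has agents $N=\{1,\dots,n\}$ and a finite set $G$ of goods.
Agent $i$ has a weight $w_i>0$ and a valuation $v_i\colon 2^G\to\mathbb{R}_{\ge0}$, which is always monotone and submodular with $v_i(\emptyset)=0$.
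We write
\[
\Delta_i^+(S,g):=v_i(S\cup\{g\})-v_i(S)
\qquad\text{and}\qquad
\Delta_i^-(S,g):=v_i(S)-v_i(S\setminus\{g\}).
\]
An \emph{allocation} $\cA=(A_i)_{i\in N}$ consists of disjoint bundles, which need not cover $G$.
It is PO if no allocation is at least as good for every agent and better for some agent.

An \emph{MWNW allocation} first maximizes the number of agents with positive utility, and then the product of $v_i(A_i)^{w_i}$ over those agents.
Such an allocation is PO, because a Pareto improvement would either enlarge this set of agents or increase the product.

Given an allocation and distinct agents $i,j$, we use the notation
\begin{align*}
u_i&:=v_i(A_i), & \rho_{ij}&:=w_i/w_j, & M_{ij}&:=v_i(A_i\cup A_j)-v_i(A_i),\\
\sigma_{ij}&:=\sum_{g\in A_j}\Delta_i^+(A_i,g), & \mu_{ij}&:=\max_{g\in A_j}\Delta_i^+(A_i,g),
\end{align*}
with $\mu_{ij}=0$ if $A_j=\emptyset$.
Submodularity gives $M_{ij}\le\sigma_{ij}$.

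\begin{definition}[\citet{MSST25}]
Let $x,y\in[0,1]$.
The condition \emph{WMEF$(x,y)$} holds from $i$ to $j$ if $A_j=\emptyset$ or some $g\in A_j$ satisfies
\[
\frac{u_i+y\,\Delta_i^+(A_i,g)}{w_i}\ge\frac{M_{ij}-x\,\Delta_i^-(A_i\cup A_j,g)}{w_j}.
\]
An allocation is WMEF$(x,y)$ if this holds for all ordered pairs.
It is \emph{WWMEF1} if every ordered pair satisfies at least one of WMEF$(1,0)$ and WMEF$(0,1)$.
\end{definition}

To compare different notions, we measure the permitted envy in units of $\mu_{ij}$.

\begin{definition}[Slack]
Let $c\colon(0,\infty)\to[0,\infty)$.
An allocation \emph{has slack $c$} if
\[
\rho_{ij}M_{ij}\le u_i+c(\rho_{ij})\,\mu_{ij}\qquad\text{for all } i\ne j.
\]
For $K\ge1$, the allocation is \emph{$K$-fair} if it has slack $c(\rho)=K(1+\rho)$.
\end{definition}

Removing $k$ goods from $A_j$ lowers $M_{ij}$ by at most $k\mu_{ij}$, and copying $k$ goods of $A_j$ raises $u_i$ by at most $k\mu_{ij}$.
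Hence $K$-fairness is a very weak requirement: it holds whenever marginal envy can be eliminated by removing $K$ goods \emph{and} copying $K$ goods.

\begin{proposition}
\label{prop:sandwich}
Let $x,y\in[0,1]$, let $i\ne j$, and write $\rho=\rho_{ij}$.
Each of the following statements implies the next:
\begin{enumerate}[(i)]
\item $\rho\,\sigma_{ij}\le u_i+(x\rho+y)\mu_{ij}$;
\item WMEF$(x,y)$ holds from $i$ to $j$;
\item $\rho M_{ij}\le u_i+(x\rho+y)\mu_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $A_j\ne\emptyset$.
By submodularity, $\Delta_i^-(A_i\cup A_j,g)\le\Delta_i^+(A_i,g)\le\mu_{ij}$ for each $g\in A_j$, so (ii) implies (iii).
Now assume (i), and choose $g\in A_j$ with $\Delta_i^+(A_i,g)=\mu_{ij}$.
As in the proof of (A),
\begin{align*}
M_{ij}-x\,\Delta_i^-(A_i\cup A_j,g)
&=v_i(A_i\cup A_j\setminus\{g\})-u_i+(1-x)\,\Delta_i^-(A_i\cup A_j,g)\\
&\le(\sigma_{ij}-\mu_{ij})+(1-x)\mu_{ij}=\sigma_{ij}-x\mu_{ij}.
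\end{align*}
By (i), the last expression is at most $(u_i+y\mu_{ij})/\rho$, which gives (ii).
\end{proof}

\section{Nash Welfare}
\label{sec:nash}

This section establishes our positive results.
We begin with a nonlinear envy condition.
For each good $g\in A_j$, consider the largest fraction of her utility that $j$ could lose, without a decrease in weighted Nash welfare, when $g$ is handed to $i$.
The condition asks that these fractions add up to at most one.

\begin{definition}[WREF]
For distinct agents $i,j$, let
\[
E_{ij}:=\sum_{g\in A_j}\left(1-\left(\frac{v_i(A_i)}{v_i(A_i\cup\{g\})}\right)^{\rho_{ij}}\right),
\]
where $0/0$ is read as $1$.
An allocation is \emph{weighted ratio envy-free (WREF)} if $E_{ij}\le1$ for all $i\ne j$.
\end{definition}

Like the usual envy conditions, $E_{ij}\le 1$ does not involve the valuation of agent $j$.
If $u_i=0$, then $E_{ij}$ is the number of goods $g\in A_j$ with $\Delta_i^+(A_i,g)>0$.

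\begin{theorem}
\label{thm:wref}
Under submodular valuations, every MWNW allocation is WREF.
\end{theorem}

\begin{proof}
Fix an MWNW allocation and agents $i\ne j$.
If $u_j=0$, then PO implies that $\Delta_i^+(A_i,g)=0$ for all $g\in A_j$, so $E_{ij}=0$.
Assume from now on that $u_j>0$.

\paragraph{Case 1: $u_i=0$.}
Suppose that two distinct goods $g,g'\in A_j$ both have positive marginal gain for $i$.
Handing either one to $i$ cannot increase the number of agents with positive utility, so $v_j(A_j\setminus\{g\})=v_j(A_j\setminus\{g'\})=0$.
These two sets cover $A_j$, so submodularity gives $u_j=0$, a contradiction.
Hence $E_{ij}\le1$.

\paragraph{Case 2: $u_i>0$.}
Every $g\in A_j$ satisfies
\[
v_i(A_i\cup\{g\})^{w_i}\,v_j(A_j\setminus\{g\})^{w_j}\le u_i^{w_i}u_j^{w_j}.
\]
This is trivial if the left-hand side is zero.
Otherwise, handing $g$ to $i$ preserves the set of agents with positive utility, and the inequality follows from optimality.
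Rearranging, we obtain
\[
1-\left(\frac{u_i}{v_i(A_i\cup\{g\})}\right)^{\rho_{ij}}\le\frac{\Delta_j^-(A_j,g)}{u_j}.
\]
Submodularity gives $\sum_{g\in A_j}\Delta_j^-(A_j,g)\le u_j$, so summing over $g$ yields $E_{ij}\le1$.
\end{proof}

We next convert WREF into a linear bound.
Define
\[
\lambda(\rho):=\max\left\{\rho,\ \frac{1+\rho}{2}\right\}.
\]

\begin{theorem}
\label{thm:linear}
In a WREF allocation, $\rho_{ij}\sigma_{ij}\le u_i+\lambda(\rho_{ij})\mu_{ij}$ for all $i\ne j$.
In particular, the allocation has slack $\lambda$.
\end{theorem}

\begin{proof}
Write $\rho=\rho_{ij}$ and $\lambda=\lambda(\rho)$.
If $u_i=0$, then at most one good in $A_j$ has positive marginal gain for $i$.
Thus $\sigma_{ij}=\mu_{ij}$, and the bound follows from $\lambda\ge\rho$.

Suppose that $u_i>0$.
We claim that
\begin{equation}
\label{eq:analytic}
1-(1+\alpha)^{-\rho}\ge\frac{\rho\alpha}{1+\lambda\alpha}\qquad\text{for all }\alpha\ge0.
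\end{equation}
This is equivalent to $(1+\alpha)^\rho\ge\frac{1+\lambda\alpha}{1+(\lambda-\rho)\alpha}$.
For $\rho\ge1$ we have $\lambda=\rho$, and this is Bernoulli's inequality.
For $\rho<1$, the positive numbers $\lambda$ and $\lambda-\rho$ sum to $1$, so
\[
\frac{d}{d\alpha}\ln\frac{1+\lambda\alpha}{1+(\lambda-\rho)\alpha}
=\frac{\rho}{1+\alpha+\lambda(\lambda-\rho)\alpha^2}
\le\frac{\rho}{1+\alpha}.
\]
Integrating from $0$ proves the claim.

Applying \eqref{eq:analytic} with $\alpha=\Delta_i^+(A_i,g)/u_i$ for each $g\in A_j$, we get
\[
1\ge E_{ij}\ge\sum_{g\in A_j}\frac{\rho\,\Delta_i^+(A_i,g)}{u_i+\lambda\,\Delta_i^+(A_i,g)}
\ge\frac{\rho\,\sigma_{ij}}{u_i+\lambda\mu_{ij}}.\qedhere
\]
\end{proof}

By Proposition~\ref{prop:sandwich}, an MWNW allocation therefore satisfies WMEF$(x,y)$ from $i$ to $j$ whenever $x\rho_{ij}+y\ge\lambda(\rho_{ij})$.
We record the main cases.

\begin{corollary}
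\label{cor:mwnw}
Under submodular valuations, every MWNW allocation is PO and satisfies
\begin{enumerate}[(i)]
\item WMEF$(1,0)$ from $i$ to $j$ whenever $w_i\ge w_j$;
\item WMEF$(x,1-x)$ from $i$ to $j$ for all $x\in[0,1/2]$ whenever $w_i\le w_j$;
\item WMEF$\bigl(1,\frac12(1-\frac{w_{\min}}{w_{\max}})\bigr)$, and hence WMEF$(1,1/2)$, where $w_{\min}$ and $w_{\max}$ are the extreme weights.
\end{enumerate}
\end{corollary}

Theorem (B) follows from (i) and the case $x=0$ of (ii).
The improvement is strict.
For instance, let two additive agents with weights $1$ and $6$ value each of six goods at $1$.
Giving all of the goods to the second agent is PO and WWMEF1, but it is not WMEF$(1,1/2)$, since $1/2<5/6$.

\section{Forcing Nash Welfare}
\label{sec:forcing}

The guarantees above belong to one particular rule, and for additive valuations other rules can achieve WMEF$(1,0)$ together with PO.
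We now show that for submodular valuations, MWNW cannot be circumvented.

\begin{theorem}
\label{thm:forcing}
Let $K\ge1$, and let $\cI$ be an instance with agents $N$ and goods $G$ in which some allocation gives every agent positive utility.
There is an instance $\cI'$, obtained by adding two agents and finitely many goods, with the following properties.
\begin{enumerate}[(a)]
\item Each $i\in N$ keeps her weight, and her new valuation is $v_i(S\cap G)$ plus an additive function of $S\setminus G$.
One new agent is additive, and the other has a weighted coverage valuation.
\item In every PO and $K$-fair allocation $\cA$ of $\cI'$, the bundles $(A_i)_{i\in N}$ are subsets of $G$ and form an MWNW allocation of $\cI$.
\end{enumerate}
\end{theorem}

Part (b) is not vacuous, since every MWNW allocation of $\cI'$ is PO and $1$-fair by Section~\ref{sec:nash}.

We first outline the construction.
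The two new agents are a heavy \emph{buyer} and a much heavier \emph{seller}, and the goods are divided into types.
It will be inefficient for the seller to give up goods of more than one type.
One type contains the original goods.
Each other type consists of many small goods and comes with a fee, which the seller bears if that type is used.
When such a type is used, envy toward the buyer and envy from the seller force each agent $i$ to receive an amount close to $w_i$.
We choose the fees so that this fair outcome is dominated by an unfair outcome of a neighboring type.
The chains of neighbors all end at an MWNW allocation of the original goods.

Throughout this section, fix an MWNW allocation $\cA^*$ of $\cI$, and rescale the valuations so that $v_i(A_i^*)=1$ for all $i\in N$.
Rescaling an agent's valuation does not affect PO, $K$-fairness, or MWNW, so it can be undone in $\cI'$ at the end.
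Let $Q$ be the set of utility vectors $u$ of allocations of $\cI$ with $\prod_i u_i^{w_i}<1$.
This set is finite, and it contains the zero vector.

An \emph{outcome} is a pair $(u,c)\in\mathbb{R}_{\ge0}^n\times\mathbb{R}$ of a utility vector and a cost.
We say that $(u,c)$ \emph{beats} $(u',c')$ if $u_i>u_i'$ for all $i$ and $c<c'$.
Given $h\in(0,1)$ and a positive integer $L$, let $Z:=\{-L,\dots,L\}^n$.
For $\ell\in Z$ and $t\in\mathbb{R}_{\ge0}^n$, define
\begin{gather*}
d_{\ell,i}:=e^{(\ell_i-1)h},\qquad
f_\ell:=\sum_{i\in N}w_i\bigl((\ell_i+1)h+|\ell_i|h^2-1\bigr),\\
\Gamma_\ell(t):=\Bigl((d_{\ell,i}t_i)_{i\in N},\ f_\ell+\sum_{i\in N}w_it_i\Bigr).
\end{gather*}
Given also $\beta>0$, call $t$ \emph{integral} if every $w_it_i$ is an integer multiple of $\beta$.
Call an outcome \emph{available} if it equals $(\one,0)$, where $\one$ is the all-ones vector, or equals $\Gamma_\ell(t)$ for some $\ell\in Z$ and some integral $t$.

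\begin{lemma}
\label{lem:outcomes}
One can choose $h$, $L$, and $\beta$, with $1/\beta$ an integer, so that each of the following is beaten by an available outcome:
\begin{enumerate}[(i)]
\item $(u,0)$, for every $u\in Q$;
\item $\Gamma_\ell(t)$, for every $\ell\in Z$ and every $t\ge0$ with $|w_it_i-w_i|\le(K+1)\beta$ for all $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the zero coordinates of each $u\in Q$ by positive numbers small enough that $\sum_iw_i\ln u_i<0$.
It suffices to beat the modified outcomes.
Let $R$ be the maximum of $|\ln u_i|$ over all $u\in Q$ and $i\in N$, and set $L:=\lceil R/h\rceil+2$.
Since $Lh^2\to0$ as $h\to0$, we can fix $h\in(0,1)$ such that
\begin{equation}
\label{eq:choose-h}
\sum_{i\in N}w_i\bigl(\ln u_i+3h+Lh^2\bigr)<0\qquad\text{for all }u\in Q.
\end{equation}
Given $u\in Q$, let $\ell_i:=\lfloor(\ln u_i)/h\rfloor+2$.
Then $\ell\in Z$, $d_{\ell,i}>u_i$, and $(\ell_i+1)h\le\ln u_i+3h$.
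By \eqref{eq:choose-h}, $\Gamma_\ell(\one)$ has negative cost, so it beats $(u,0)$.

Next, we beat $\Gamma_\ell(\one)$ for each $\ell\in Z$.
If $\ell=0$, this outcome has all utilities equal to $e^{-h}$ and cost $h\sum_iw_i$, so $(\one,0)$ beats it.
Otherwise, choose $i$ with $\ell_i\ne0$, and let $s\in\{-1,1\}$ be the sign of $\ell_i$.
Obtain $\ell'\in Z$ from $\ell$ by subtracting $s$ from coordinate $i$.
Obtain $t$ from $\one$ by setting $t_i=e^{sh}$.
Then $\Gamma_{\ell'}(t)$ and $\Gamma_\ell(\one)$ have the same utility vector, and the cost of the former minus that of the latter is
\[
w_i\bigl(e^{sh}-1-sh-h^2\bigr).
\]
This is negative, because $e^a<1+a+a^2$ for $0<|a|\le1$.
After a slight increase in every coordinate of $t$, the outcome $\Gamma_{\ell'}(t)$ beats $\Gamma_\ell(\one)$.

We have now found finitely many strict inequalities, none of which involves $\beta$.
Each $\Gamma_\ell$ is continuous.
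Hence, for all sufficiently small $\beta$, the inequalities survive when we round the argument of each beating outcome up to an integral vector and replace each beaten outcome $\Gamma_\ell(\one)$ by an outcome in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Fix $h$, $L$, and $\beta$ as in Lemma~\ref{lem:outcomes}, and let $q$ be a sufficiently large integer.
The constants hidden in asymptotic notation may depend on $\cI$, $K$, $h$, $L$, and $\beta$, but not on $q$ or on the allocation under consideration.

\paragraph{The instance.}
The set of \emph{types} is $Z\cup\{*\}$, and we put $f_*:=0$.
For each type $r$, add a set $F_r$ of $2q^2/\beta$ goods of type $r$.
The original goods also have type $*$.
Further, add a set $D$ of $q^4/\beta$ goods, called \emph{money}, which have no type.
Let $G'$ be the set of all goods.

For $S\subseteq G'$, let $\size{S}:=\beta\,|S\setminus G|$.
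A \emph{mixed pair} is an unordered pair of typed goods whose types differ, and $\chi(S)$ denotes the number of mixed pairs contained in $S$.
Define
\[
X(S):=\frac{\size{S\cap D}}{q}+\sum_{r}\frac{f_r\,\size{S\cap F_r}}{q^2}+\frac{\chi(S)}{q},
\qquad
C(S):=\size{S}+X(S).
\]
Thus $C(S)=\sum_{g\in S}C(\{g\})+\chi(S)/q$.
Here $C(\{g\})=0$ for $g\in G$, and $C(\{g\})=\beta(1+O(1/q))>0$ for every new good.

The buyer $\buy$ has weight $q^2$ and the seller $\sell$ has weight $q^4$.
The valuations are
\begin{align*}
v_i'(S)&:=v_i(S\cap G)+\sum_{\ell\in Z}\frac{d_{\ell,i}}{w_i}\,\size{S\cap F_\ell}\qquad(i\in N),\\
v_\buy'(S)&:=\size{S},\\
v_\sell'(S)&:=C(G')-C(G'\setminus S).
\end{align*}
The value $v_\sell'(S)$ equals $\sum_{g\in S}C(\{g\})$ plus $1/q$ times the number of mixed pairs that meet $S$.
This is a weighted coverage function, and so it is monotone and submodular.
Hence (a) holds.
There are $O(q^2)$ typed goods, so every marginal gain of the seller is $O(q)$, and $v_\sell'(G')=q^4+O(q^3)$.

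To prove (b), let $\cA$ be a PO and $K$-fair allocation of $\cI'$, and let $U:=G'\setminus A_\sell$.
The buyer values every new good.
By PO, therefore, every new good is allocated, and no agent in $N$ holds a good from $D\cup F_*$.

\paragraph{Step 1: The sizes of the bundles.}
For $j\in N\cup\{\buy\}$, we have
\[
M_{\sell j}=C(U)-C(U\setminus A_j)\ge\sum_{g\in A_j}C(\{g\})\ge(1-O(1/q))\size{A_j}.
\]
On the other hand, $K$-fairness from $\sell$ to $j$ says that $M_{\sell j}\le w_ju_\sell/q^4+K(1+w_j/q^4)\mu_{\sell j}$.
It follows that
\begin{equation}
\label{eq:upper}
\size{A_j}\le(1+O(1/q))\,(w_j+K\mu_{\sell j}).
\end{equation}
As $\mu_{\sell j}=O(q)$, we get $\size{A_i}=O(q)$ for $i\in N$ and $\size{A_\buy}\le q^2+O(q)$.
Consequently, $\size{A_\sell}\ge q^4-O(q^2)$.
Now $K$-fairness from $\buy$ to $\sell$ gives $\size{A_\sell}/q^2\le\size{A_\buy}+2K\beta$.
Altogether,
\[
z:=\size{A_\buy}=q^2+O(q).
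\]
Define the \emph{net cost} of $\cA$ by
\begin{equation}
\label{eq:net}
\kappa:=C(U)-z=\sum_{i\in N}\size{A_i}+X(U).
\end{equation}

\paragraph{Step 2: Comparison with available outcomes.}
Let $(u',c)$ be an available outcome that is either $(\one,0)$ or of the form $\Gamma_\ell(t)$ with $t$ integral and all $t_i=O(q)$.
We claim that
\begin{equation}
\label{eq:compare}
\text{if } u_i'\ge v_i'(A_i)\text{ for all }i\in N,\text{ then }\kappa\le c+O(1/q).
\end{equation}
For $\Gamma_\ell(t)$, give $w_it_i/\beta$ goods of $F_\ell$ to each $i\in N$, give $z/\beta$ goods of $F_\ell$ to the buyer, and give everything else to the seller.
The set $U'$ of goods withheld from the seller has $\size{U'}=z+\sum_iw_it_i=q^2+O(q)$, so $F_\ell$ is large enough.
Moreover,
\[
C(U')=\size{U'}\,(1+f_\ell/q^2)=z+\sum_{i\in N}w_it_i+f_\ell+O(1/q)=z+c+O(1/q).
\]
For $(\one,0)$, give $A_i^*$ to each $i\in N$, give $z/\beta$ goods of $F_*$ to the buyer, and give everything else to the seller.
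Then $C(U')=z$.

In both cases, agent $i\in N$ obtains utility $u_i'$ and the buyer obtains $z$, so none of them is worse off than in $\cA$.
Since $\cA$ is PO, the seller cannot be better off.
Thus $C(U)\le C(U')$, which proves \eqref{eq:compare}.

\paragraph{Step 3: Only one type is used.}
Let $\ell=(L,\dots,L)$, which maximizes $d_{\ell,i}$ for all $i$ simultaneously.
Let $t$ be the smallest integral vector with
\[
t_i\ge\frac{\size{A_i}}{w_i}+\frac{v_i(G)}{d_{\ell,i}}\qquad\text{for all }i\in N.
\]
Then $t_i=O(q)$ and $d_{\ell,i}t_i\ge v_i'(A_i)$.
The cost of $\Gamma_\ell(t)$ is $\sum_i\size{A_i}+O(1)$, so \eqref{eq:net} and \eqref{eq:compare} show that $X(U)\le O(1)$.
The middle term in the definition of $X(U)$ is $O(1)$ in absolute value, and the other two terms are nonnegative.
Hence
\[
\size{U\cap D}=O(q)\qquad\text{and}\qquad\chi(U)=O(q).
\]
Since $z=q^2+O(q)$, the set $U$ contains $p=\Omega(q^2)$ typed goods.
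If they had more than one type, we would have $\chi(U)\ge p-1$, which is impossible for large $q$.
So they all have the same type $r$.
It follows that both $\size{A_\buy\cap F_r}$ and $\size{U\cap F_r}$ are $q^2+O(q)$, and \eqref{eq:net} yields
\begin{equation}
\label{eq:lower}
\kappa\ge\sum_{i\in N}\size{A_i}+f_r-O(1/q).
\end{equation}

\paragraph{Step 4: Only MWNW allocations remain.}
Consider the outcomes in Lemma~\ref{lem:outcomes}(i), together with those in Lemma~\ref{lem:outcomes}(ii) for which $t$ is integral.
They form a finite set $\mathcal{B}$ that does not depend on $q$.
For each member of $\mathcal{B}$, fix an available outcome that beats it.
Let $\varepsilon>0$ be the smallest of the resulting differences in cost.
By \eqref{eq:compare},
\begin{equation}
\label{eq:gap}
\text{if }\bigl((v_i'(A_i))_{i\in N},\,c\bigr)\in\mathcal{B},\text{ then }\kappa\le c-\varepsilon+O(1/q).
\end{equation}

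Suppose first that $r=\ell\in Z$.
Then $A_i\subseteq F_\ell$ for all $i\in N$.
The vector $t$ given by $t_i:=\size{A_i}/w_i$ is integral, and $v_i'(A_i)=d_{\ell,i}t_i$.
As $U$ contains no mixed pair, $\mu_{\sell i}\le\beta(1+O(1/q))$.
Thus \eqref{eq:upper} gives
\[
w_it_i\le w_i+K\beta+O(1/q).
\]
For a matching lower bound, note that $M_{i\buy}=d_{\ell,i}\size{A_\buy\cap F_\ell}/w_i$ and $\mu_{i\buy}=d_{\ell,i}\beta/w_i$.
After multiplication by $w_i/d_{\ell,i}$, the $K$-fairness condition from $i$ to $\buy$ reads
\[
\frac{w_i}{q^2}\,\size{A_\buy\cap F_\ell}\le w_it_i+K\Bigl(1+\frac{w_i}{q^2}\Bigr)\beta .
\]
Hence $w_it_i\ge w_i-K\beta-O(1/q)$.
For large $q$, we conclude that $|w_it_i-w_i|\le(K+1)\beta$ for all $i$, so $\Gamma_\ell(t)\in\mathcal{B}$.
If $c$ denotes the cost of $\Gamma_\ell(t)$, then \eqref{eq:lower} says that $\kappa\ge c-O(1/q)$.
This contradicts \eqref{eq:gap} for large $q$.

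Therefore $r=*$.
Then $A_i\subseteq G$ for all $i\in N$, and \eqref{eq:lower} gives $\kappa\ge-O(1/q)$.
By \eqref{eq:gap} with $c=0$, the vector $(v_i(A_i))_{i\in N}$ does not belong to $Q$.
In other words, $(A_i)_{i\in N}$ is an MWNW allocation of $\cI$.
\end{proof}

\section{Optimal Guarantees}
\label{sec:optimal}

We now use Theorem~\ref{thm:forcing} to match the results of Section~\ref{sec:nash}.

A \emph{configuration} consists of weights $w_i,w_j$, disjoint bundles $A_i,A_j$, and a valuation $v_i$ on the subsets of $A_i\cup A_j$.
A \emph{pairwise notion} accepts some configurations and rejects the others.
An allocation satisfies the notion if the configuration of every ordered pair of distinct agents is accepted.
All of the envy notions in this paper are pairwise.
Call a configuration \emph{regular} if $A_j\ne\emptyset$, $v_i(A_i)>0$, and $\Delta_i^-(A_i,g)>0$ for all $g\in A_i$.

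By Theorem~\ref{thm:wref}, a notion that accepts every configuration with $E_{ij}\le1$ is always compatible with PO.
The next theorem is a converse, up to irregular configurations and the case $E_{ij}=1$.

\begin{theorem}
\label{thm:strongest}
Let $\cF$ be a pairwise notion that implies $K$-fairness for some $K\ge1$.
If $\cF$ rejects a regular configuration with $E_{ij}<1$, then there is an instance with four agents and submodular valuations in which no PO allocation satisfies $\cF$.
If $v_i$ is additive in that configuration, then three of the agents can be taken to be additive and the fourth to have a weighted coverage valuation.
\end{theorem}

\begin{proof}
Write $\rho=w_i/w_j$, and let $\alpha_g:=\Delta_i^+(A_i,g)/u_i$ for $g\in A_j$.
Since $E_{ij}<1$, we can choose numbers $b_g>1-(1+\alpha_g)^{-\rho}$ with $\sum_{g\in A_j}b_g=1$.
Let $\cI$ be the instance with agents $i,j$ and goods $A_i\cup A_j$ in which $v_j$ is additive, with value $b_g$ for each $g\in A_j$ and value $0$ for each good in $A_i$.

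We show that $(A_i,A_j)$ is the only MWNW allocation of $\cI$.
Its utilities are $u_i>0$ and $1$.
Consider any allocation $(B_i,B_j)$, and let $S:=A_j\setminus B_j$, so that $B_i\subseteq A_i\cup S$.
By submodularity,
\[
v_i(B_i)\le u_i\Bigl(1+\sum_{g\in S}\alpha_g\Bigr)\le u_i\prod_{g\in S}(1+\alpha_g),
\qquad
v_j(B_j)=1-\sum_{g\in S}b_g\le\prod_{g\in S}(1-b_g).
\]
We have $(1+\alpha_g)^\rho(1-b_g)<1$ for each $g$, so $v_i(B_i)^\rho\,v_j(B_j)<u_i^\rho$ whenever $S\ne\emptyset$.
If $S=\emptyset$, then $B_i\subseteq A_i$, and regularity gives $v_i(B_i)<u_i$ unless $(B_i,B_j)=(A_i,A_j)$.

Now apply Theorem~\ref{thm:forcing} to $\cI$.
A PO allocation of $\cI'$ that satisfies $\cF$ is $K$-fair, so it assigns exactly $A_i$ and $A_j$ to agents $i$ and $j$.
But $\cF$ rejects this configuration.
\end{proof}

It follows that the function $\lambda$ cannot be lowered at even a single weight ratio, however generous a constant is allowed at the other ratios.

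\begin{theorem}
\label{thm:slack}
Let $c\colon(0,\infty)\to[0,\infty)$ be such that $c(\rho)/(1+\rho)$ is bounded.
Every instance with submodular valuations has a PO allocation with slack $c$ if and only if
\[
c(\rho)\ge\max\left\{\rho,\ \frac{1+\rho}{2}\right\}\qquad\text{for all }\rho>0.
\]
If this condition fails, there is a counterexample with three additive agents and one agent with a weighted coverage valuation.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:wref} and~\ref{thm:linear}.
For necessity, note that having slack $c$ is a pairwise notion that implies $K$-fairness for some $K$.
Suppose that $c(\rho)<\lambda(\rho)$ for some $\rho$, and take $w_i=\rho$ and $w_j=1$.
By Theorem~\ref{thm:strongest}, it is enough to find a regular additive configuration with $E_{ij}<1$ and $\rho M_{ij}>u_i+c(\rho)\mu_{ij}$.

\paragraph{Case 1: $c(\rho)<\rho$.}
Let $A_i$ consist of one good of value $1$, and let $A_j$ consist of one good of value $\alpha$.
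Then $E_{ij}=1-(1+\alpha)^{-\rho}<1$, while $\rho\alpha>1+c(\rho)\alpha$ for large $\alpha$.

\paragraph{Case 2: $c(\rho)<(1+\rho)/2$.}
Choose $\gamma$ with $c(\rho)<\gamma<(1+\rho)/2$.
Let $A_j$ consist of $k$ goods of value $1$, and let $A_i$ consist of one good of value $u:=\rho k-\gamma$.
Then $\rho M_{ij}=u+\gamma>u+c(\rho)\mu_{ij}$.
As $k\to\infty$,
\[
E_{ij}=\frac{u+\gamma}{\rho}\left(\frac{\rho}{u}-\frac{\rho(1+\rho)}{2u^2}+O(u^{-3})\right)
=1-\frac{(1+\rho)/2-\gamma}{u}+O(u^{-2}),
\]
which is less than $1$ for large $k$.
\end{proof}

\begin{corollary}
\label{cor:xy}
Let $x,y\in[0,1]$.
Every instance with submodular valuations has a PO allocation satisfying WMEF$(x,y)$ if and only if $x=1$ and $y\ge1/2$.
In particular, for every $x\in[0,1]$, there is a four-agent instance in which no WMEF$(x,1-x)$ allocation is PO.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:mwnw} covers $x=1$ and $y\ge1/2$.
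Conversely, by Proposition~\ref{prop:sandwich}, a WMEF$(x,y)$ allocation has slack $c(\rho)=x\rho+y$.
If $x<1$, then $c(\rho)<\rho$ for large $\rho$.
If $y<1/2$, then $c(\rho)<(1+\rho)/2$ for small $\rho$.
In both cases, Theorem~\ref{thm:slack} supplies a counterexample.
\end{proof}

The two thresholds cannot be traded against each other.
Eliminating marginal envy by removing $k$ goods implies slack $c(\rho)=k\rho$, and eliminating it by copying $k$ goods implies slack $c(\rho)=k$.
By Theorem~\ref{thm:slack}, neither requirement is compatible with PO for any fixed $k$.
In contrast, removing one good and copying half of it always suffices.

We close with two questions about restricted instances that our results do not answer.
First, the agents added in Theorem~\ref{thm:forcing} have large weights, so we do not know the optimal guarantee when all weights lie within a prescribed factor of one another.
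Second, the seller is not additive, and we do not know whether WEF$(x,1-x)$ is always compatible with PO for additive valuations when $x<1$.

\end{document}
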